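\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\St}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Preparability without Tightness]
{Preparability of States and Asymptotic Completeness without Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{repeated interaction, transition, preparability, M{\o}ller operator,
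asymptotic completeness, tightness}

\begin{abstract}
Gohm, Haag and K\"ummerer proved that a tight stationary transition on $\B(\HH)$
is asymptotically complete if and only if all normal states are universally
preparable. We extend their theorem to all von Neumann algebras with separable
predual and determine what replaces it when tightness is not assumed.
Topological transitivity and universal preparability remain equivalent.
Asymptotic completeness holds if and only if all normal states of the system
together with an idle reference system can be prepared by inputs which do not
become orthogonal to the stationary input, and one explicit state suffices as a
test. For $\B(\HH)$ no reference system is needed. Examples show that neither
the condition on the inputs nor, in general, the reference system can be
omitted. In one of them a fixed unitary coupling of an oscillator with
three-level atoms prepares all normal states, but is asymptotically complete
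for some faithful input states and not for others.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns two ways of saying that a quantum system is controlled by
a stream of other systems with which it interacts. We describe the two notions
and what is known about them, and then go through the results section by
section.

One interaction is modelled by a $*$-homomorphism $J:\A\to\A\otimes\CC$, where
$\A$ holds the observables of the system and $\CC$ those of one member of the
stream. Suppose that $(\varphi\otimes\psi)J=\varphi$ for faithful normal states
$\varphi$ and $\psi$. \emph{Asymptotic completeness}, due to K\"ummerer and
Maassen \cite{KM00}, says that under iteration of $J$ each observable of the
system turns into an observable of the stream. \emph{Universal preparability}
says that suitable states of the stream steer the system to a given target,
whatever its initial state. That the first property can be used to obtain the
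second was observed for the micromaser in \cite{WBKM00}.

The closest earlier result is the main theorem of Gohm, Haag and K\"ummerer
\cite[Theorem 6.1]{GHK}. It shows that asymptotic completeness, universal
preparability of all normal states and topological transitivity are
equivalent, under two hypotheses: $\A=\B(\HH)$, and $J$ is \emph{tight}.
Tightness is verified there for $\B(\HH)$ in the presence of a state preserving
conditional expectation onto $J(\B(\HH))$. Whether the theorem needs it is not
decided.

Other known criteria for asymptotic completeness use an extended transition
operator \cite{GKL06}, uniform observability of an associated linear system
\cite{Go09,DH11}, or a diagonal coupling \cite{KS14}. Synchronizability of
classical and quantum Markov processes is the subject of the thesis
\cite{Kn23}; we have not had its full text for comparison and use nothing from
it.

We remove both hypotheses. Without tightness it matters how far the preparing
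states are from the stationary input $\psi\otimes\dots\otimes\psi$. We call a
preparing sequence \emph{non-singular} if this norm distance does not tend to
its maximal value $2$.

Section \ref{sec:protocol} contains the definitions and the facts we need about
the M{\o}ller operator.

In Section \ref{sec:transitive} we show that topological transitivity is
equivalent to universal preparability of all normal states, for every $\A$ and
without tightness (Theorem \ref{th:transitive}).

Section \ref{sec:defect} develops the main tool. Failure of asymptotic
completeness produces normalized families in $\A$ which the M{\o}ller operator
almost annihilates. We give three ways of ruling such families out.

Section \ref{sec:main} contains the main result, Theorem \ref{th:main}. For
every $\A$, asymptotic completeness is equivalent to non-singular preparability
of all normal states on $\B(\ell^2)\otimes\A$, and also to that of a single
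test state. For $\A=\B(\HH)$ a non-meagre set of vector states on $\B(\HH)$
itself is enough. As a corollary, \cite[Theorem 6.1]{GHK} holds for every $\A$.

In Section \ref{sec:examples} two examples show that Theorem \ref{th:main} is
sharp. The first also shows that \cite[Theorem 6.1]{GHK} becomes false if
tightness is simply deleted, even for a unitary coupling with $\CC=M_3$.

Our conventions are as follows. As in \cite{GHK}, Hilbert spaces and preduals
are separable and tensor products are those of von Neumann algebras. Inner
products are linear in the second variable. A unit vector $\xi$ gives the state
$\omega_\xi$ with support $p_\xi$. For an algebra carrying a faithful reference
state $\omega$, always a product of copies of $\varphi$ and $\psi$, we write
$\|x\|_2=\omega(x^*x)^{1/2}$ and denote the GNS space and vector by
$\HH_\omega$ and $\Omega$. On bounded sets $\|\cdot\|_2$ induces the strong
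topology. We write $\St_K$ for the set of states $\sigma\le K\varphi$ on $\A$.
The union of the $\St_K$ is norm dense in the normal states, because these are
vector states on $\HH_\varphi$ and $\A'\Omega$ is dense. Finally
$\ell^2=\ell^2(\N_0)$ has the basis $(\delta_i)$ and the matrix units
$(e_{ij})$.

\section{Preparation Protocols and the M{\o}ller Operator}\label{sec:protocol}

Throughout, $J:\A\to\A\otimes\CC$ is a \emph{transition}, that is, an injective
unital normal $*$-homomorphism, and $\varphi,\psi$ are faithful normal states
with $(\varphi\otimes\psi)J=\varphi$. Put $\CC_n=\CC^{\otimes n}$ and
$\psi_n=\psi^{\otimes n}$. The iterates $J_n:\A\to\A\otimes\CC_n$ are
determined by $J_1=J$ and
\[
J_{m+n}=(J_m\otimes\id_{\CC_n})J_n .
\]
Thus the rightmost copy of $\CC$ is the last to interact. The map
$T=(\id\otimes\psi)J$ satisfies $T^n=(\id\otimes\psi_n)J_n$ and
$\varphi T=\varphi$. For a normal state $\sigma$ on $\A$ and $a\in\A$ put
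\[
\Phi_n^\sigma=(\sigma\otimes\id)J_n:\A\to\CC_n,\qquad
\Phi_n=\Phi_n^\varphi,\qquad y_n(a)=J_n(a)-1\otimes\Phi_n(a).
\]
Let $v_n:\HH_\varphi\to\HH_\varphi\otimes\HH_{\psi_n}$ be the isometry
$a\Omega\mapsto J_n(a)\Omega$. The dual extended transition operator on
$\B(\HH_\varphi)$ is $Z'(x)=v_1^*(x\otimes1)v_1$, and its powers are
$(Z')^n(x)=v_n^*(x\otimes1)v_n$.

\begin{Definition}[\cite{KM00,GKL06,GHK}]
$J$ is \emph{asymptotically complete} if $\|y_n(a)\|_2\to0$ for all $a\in\A$.
It is \emph{tight} if for each normal state $\eta$ on $\B(\HH_\varphi)$ and
each $\epsilon>0$ some finite rank projection $P$ satisfies
$\eta((Z')^n(P))>1-\epsilon$ for all $n$.
\end{Definition}

Let $\R$ be either $\mathbb C$ or $\B(\ell^2)$. It describes a reference system
which may be entangled with the inputs but takes no part in the interaction.

\begin{Definition}\label{def:prep}
Let $\rho$ be a normal state on $\R\otimes\A$, and let $\theta_k$ be normal
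states on $\R\otimes\CC_{n_k}$.
\begin{itemize}
\item[(a)] The sequence $(\theta_k)$ \emph{prepares $\rho$ from} the normal
state $\sigma$ on $\A$ if $\theta_k\circ(\id\otimes\Phi^\sigma_{n_k})\to\rho$
weakly. It prepares $\rho$ \emph{universally} if this holds for every $\sigma$.
\item[(b)] $J$ is \emph{topologically transitive} if each normal state on $\A$
can be prepared from each normal state on $\A$.
\item[(c)] The sequence $(\theta_k)$ is \emph{non-singular} if
$\liminf_k\|\theta_k|_{\CC_{n_k}}-\psi_{n_k}\|<2$.
\end{itemize}
\end{Definition}

\begin{Remark}\label{rem:entropy}
For $\R=\mathbb C$, parts (a) and (b) are \cite[Definition 2.2]{GHK}.
Condition (c) is mild. If it fails, there are projections $p_k\in\CC_{n_k}$
with $\theta_k(1\otimes p_k)\to1$ and $\psi_{n_k}(p_k)\to0$. By monotonicity,
the relative entropy of the input with respect to $\psi_{n_k}$ then tends to
infinity. So every sequence of bounded relative entropy is non-singular.
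\end{Remark}

Let $(\CC_\infty,\psi_\infty)$ be the infinite tensor product
$\cdots\otimes(\CC,\psi)\otimes(\CC,\psi)$. The state $\psi_\infty$ is
faithful. We regard $\CC_n$ as the last $n$ factors, identify $\CC_\infty$ with
$\CC_\infty\otimes\CC_n$, and let $E_n=\psi_\infty\otimes\id$ be the
conditional expectation onto $\CC_n$. The map $\Phi$ below is the M{\o}ller
operator of \cite{KM00,GKL06}; we include the short proof of its properties.

\begin{Lemma}\label{lem:moller}
The strong limit $\Phi(a)=\lim_n\Phi_n(a)$ exists and defines a normal unital
completely positive map $\Phi:\A\to\CC_\infty$ with
\[
\psi_\infty\Phi=\varphi,\qquad E_n\Phi=\Phi_n,\qquad(\Phi\otimes\id)J_n=\Phi .
\]
With $D(a)=\Phi(a^*a)-\Phi(a)^*\Phi(a)\ge0$ we have
$\|y_n(a)\|_2^2\to\psi_\infty(D(a))$. Hence $J$ is asymptotically complete if
and only if $\Phi$ is isometric for $\|\cdot\|_2$, and in this case $\Phi$ is
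an injective $*$-homomorphism.
\end{Lemma}

\begin{proof}
We have $\Phi_{m+n}=(\Phi_m\otimes\id)J_n$ and $\psi_m\Phi_m=\varphi$, so
$E_n\Phi_{m+n}=\Phi_n$. Thus $(\Phi_n(a))$ is a bounded martingale. It
converges strongly, and $E_n\Phi=\Phi_n$. The normal functionals which factor
through some $E_n$ are norm dense in the predual, so $\Phi$ is normal. The
identity $(\Phi\otimes\id)J_n=\Phi$ is checked by applying $E_{m+n}$ for all
$m$. Finally $\|y_n(a)\|_2^2=\|a\|_2^2-\|\Phi_n(a)\|_2^2$. If the limit vanishes
for all $a$, then $D=0$, and polarization shows that $\Phi$ is multiplicative.
\end{proof}

Non-singularity will be used only through the next lemma.

\begin{Lemma}\label{lem:normalpart}
If a non-singular sequence prepares $\rho$ from $\varphi$, then there is a
normal positive functional $\theta\ne0$ on $\R\otimes\CC_\infty$ with
$\theta\circ(\id\otimes\Phi)\le\rho$.
\end{Lemma}

\begin{proof}
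Pass to a subsequence on which the norms in Definition \ref{def:prep}(c) are at
most $2-\delta$ for some $\delta>0$. Let $\omega$ be a weak$^*$ cluster point
of the states $\theta_k\circ(\id\otimes E_{n_k})$. Then
\[
\omega\circ(\id\otimes\Phi)=\rho,\qquad
\|\omega|_{\CC_\infty}-\psi_\infty\|\le2-\delta .
\]
Every positive functional is the sum of a normal and a singular positive
functional \cite[III.2.14]{Ta79}. Let $\theta$ be the normal part of $\omega$.
It remains to show that $\theta\neq0$.

Suppose that $\omega$ is singular. We claim that $\omega|_{\CC_\infty}$ is
singular, which needs proof only for $\R=\B(\ell^2)$. A positive functional is
singular exactly if every nonzero projection dominates a nonzero projection on
which it vanishes \cite[III.3.8]{Ta79}. So each
$\omega(e_{ii}\otimes\,\cdot\,)$ is singular on $\CC_\infty$. Their sum
converges in norm to $\omega|_{\CC_\infty}$, because
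$\sum_i\omega(e_{ii}\otimes1)=\sum_i\rho(e_{ii}\otimes1)=1$. This proves the
claim. But a singular state has distance $2$ from the normal state
$\psi_\infty$, a contradiction.
\end{proof}

\section{Transitivity Criterion for Universal Preparability}
\label{sec:transitive}

For $\A=\B(\HH)$ the equivalence of (a) and (b) below already follows from
\cite[Proposition 2.6, Corollary 3.3]{GHK}, by passing through a vector state.
A general algebra has no normal pure states. In their place we use projections
on which finitely many observables are almost scalar, an elementary form of
excision \cite{AAP86}, together with convexity.

\begin{Theorem}\label{th:transitive}
The following are equivalent.
\begin{itemize}
\item[(a)] Every normal state on $\A$ is universally preparable.
\item[(b)] $J$ is topologically transitive.
\item[(c)] Every normal state on $\A$ can be prepared from $\varphi$.
\item[(d)] $\|\Phi(p)\|=1$ for every nonzero projection $p\in\A$.
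\end{itemize}
In {\rm(a)} one can arrange that $n_k\to\infty$ and that the convergence from
$\varphi$ is in norm.
\end{Theorem}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are trivial. For
(c) $\Rightarrow$ (d), prepare a state supported by $p$ and use
$\|\Phi_n(p)\|\le\|\Phi(p)\|$.

(d) $\Rightarrow$ (a). For a normal state $\theta$ on $\CC_n$ put
$R_\theta=(\id\otimes\theta)J_n$, so that
$\sigma R_\theta=\theta\Phi_n^\sigma$. Fix a sequence $x_1,x_2,\dots$ which is
strongly dense in the self-adjoint contractions of $\A$. Call $\theta$
\emph{$k$-good} if
\[
|\sigma R_\theta(x_j)-\varphi R_\theta(x_j)|\le1/k
\qquad(1\le j\le k,\ \sigma\in\St_k).
\]
Let $G_k$ be the set of all $\varphi R_\theta$, where $n$ is arbitrary and
$\theta$ is $k$-good.

The set $G_k$ is convex. Indeed $R_{\psi_m\otimes\theta}=T^mR_\theta$, and
composition with $T$ fixes $\varphi$ and preserves $\St_k$. So replacing
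$\theta$ by $\psi_m\otimes\theta$ preserves $k$-goodness and does not change
$\varphi R_\theta$. Any two $k$-good states can therefore be moved to the same
$\CC_n$, where their convex combinations are $k$-good.

Next we show that $G_k$ is norm dense in the normal states. Let $x_0$ be any
self-adjoint contraction, $t_0$ the maximum of its spectrum, and $\delta>0$.
Let $p_0$ be the spectral projection of $x_0$ for $[t_0-\delta,t_0]$. For
$j=1,\dots,k$ choose $t_j$ in the spectrum of $p_{j-1}x_jp_{j-1}$, taken in
$p_{j-1}\A p_{j-1}$, and let $p_j\le p_{j-1}$ be its spectral projection for
$[t_j-\delta,t_j+\delta]$. Then $p=p_k$ is nonzero and
\[
\|p(x_j-t_j)p\|\le\delta\qquad(0\le j\le k).
\]
Since $\Phi_n(p)\to\Phi(p)$ strongly, (d) gives $\sup_n\|\Phi_n(p)\|=1$. So some
$\theta$ satisfies $\varphi R_\theta(1-p)\le\delta$, and then
$\sigma R_\theta(1-p)\le k\delta$ for $\sigma\in\St_k$. Write
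$z=pzp+(1-p)z+pz(1-p)$ for $z=x_j-t_j$. The Cauchy--Schwarz inequality gives
\[
|\sigma R_\theta(x_j)-t_j|\le\delta+4\sqrt{k\delta}
\qquad(0\le j\le k,\ \sigma\in\St_k).
\]
For small $\delta$ the state $\theta$ is therefore $k$-good, and
$\sup_{\tau\in G_k}\tau(x_0)=t_0$. Thus no self-adjoint element of $\A$
separates a normal state from $G_k$, and density follows from the Hahn--Banach
theorem.

Given a normal state $\rho$, choose $k$-good states $\theta_k$ on $\CC_{n_k}$
with $n_k\ge k$ and $\|\varphi R_{\theta_k}-\rho\|\le1/k$. Let $\sigma\in\St_K$
and let $x$ be a self-adjoint contraction. Since
$|\sigma R_{\theta_k}(x-x_j)|^2\le K\varphi R_{\theta_k}((x-x_j)^2)$, we get for
every $j$
\[
\limsup_k|\sigma R_{\theta_k}(x)-\rho(x)|
\le(\sqrt K+1)\,\rho((x-x_j)^2)^{1/2}.
\]
The infimum of the right side over $j$ is $0$. So $(\theta_k)$ prepares $\rho$
from every state in $\bigcup_K\St_K$, and by norm density from every normal
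state.
\end{proof}

\section{Defect Families and Tightness}\label{sec:defect}

If $J$ is not asymptotically complete, some $y_n(a)$ stays large although
$(\Phi\otimes\id)(y_n(a))$ tends to zero. Expanding $y_n(a)$ in a basis of the
second tensor factor turns this into a statement about $\Phi$ on $\A$ alone.

\begin{Proposition}\label{prop:defect}
Suppose that $\Phi$ is injective and $J$ is not asymptotically complete. Then
there are $a_{n,i}\in\A$ $(n,i\in\N)$ with the following properties.
\begin{itemize}
\item[(1)] The sums $b_n=\sum_ia_{n,i}^*a_{n,i}$ are uniformly bounded, and
$b_n\to1$ strongly.
\item[(2)] $\sum_i\|\Phi(a_{n,i})\|_2^2\to0$.
\item[(3)] $\sum_i|\tau(a_{n,i})|^2\to0$ for every $\tau\in\A_*$.
\end{itemize}
Moreover, $J$ is not tight.
\end{Proposition}

\begin{proof}
If $T(x)=x$, then
$\|J(x)-x\otimes1\|_2^2=2\|x\|_2^2-2\operatorname{Re}\varphi(x^*T(x))=0$.
Hence $\Phi(x)=\varphi(x)1$, and $x$ is scalar by injectivity. The mean ergodic
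theorem in $\HH_\varphi$, together with the $\|\cdot\|_2$-completeness of the
closed balls of $\A$, now gives
\begin{equation}\label{eq:ergodic}
\Big\|\frac1K\sum_{k=1}^KT^k(x)-\varphi(x)1\Big\|_2\longrightarrow0
\qquad(K\to\infty,\ x\in\A).
\end{equation}

Choose $a$ with $\kappa=\lim_n\|y_n(a)\|_2^2>0$, and put
$x_n=(\id\otimes\psi_n)(y_n(a)^*y_n(a))$. Then $\|x_n\|\le4\|a\|^2$ and
$\varphi(x_n)\to\kappa$. Choose $K_n$ such that the norm in \eqref{eq:ergodic}
is at most $1/n$ for $x=x_n$ and $K=K_n$. The elements
\[
y_{n,k}=(J_k\otimes\id)(y_n(a))=J_{k+n}(a)-1\otimes\Phi_n(a)
\]
of $\A\otimes\CC_{k+n}$ satisfy
\begin{equation}\label{eq:ynk}
(\id\otimes\psi_{k+n})(y_{n,k}^*y_{n,k})=T^k(x_n),\qquad
(\Phi\otimes\id)(y_{n,k})=\Phi(a)-\Phi_n(a).
\end{equation}

For $y\in\A\otimes\CC_m$ and an orthonormal basis $(\varepsilon_j)$ of
$\HH_{\psi_m}$, consider the slices
$y^{(j)}=(\id\otimes\langle\varepsilon_j,\cdot\,\Omega\rangle)(y)\in\A$. They
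satisfy $y(\xi\otimes\Omega)=\sum_jy^{(j)}\xi\otimes\varepsilon_j$, and the
slices of $(\Phi\otimes\id)(y)$ are the $\Phi(y^{(j)})$. Therefore
\[
\sum_jy^{(j)*}y^{(j)}=(\id\otimes\psi_m)(y^*y),\qquad
\sum_j\|\Phi(y^{(j)})\|_2^2=\|(\Phi\otimes\id)(y)\|_2^2 .
\]
Let $(a_{n,i})_i$ list all slices of the elements $(\kappa K_n)^{-1/2}y_{n,k}$,
$1\le k\le K_n$, with zeros added if necessary. By \eqref{eq:ynk},
\[
b_n=\frac1{\kappa K_n}\sum_{k=1}^{K_n}T^k(x_n),\qquad
\sum_i\|\Phi(a_{n,i})\|_2^2=\frac1\kappa\|\Phi(a)-\Phi_n(a)\|_2^2 .
\]
This proves (1) and (2).

Suppose that (3) fails for $\tau$. Along a subsequence we can then choose
finitely supported unit vectors $(t_{n,i})_i$ in $\ell^2(\N)$ such that
$c_n=\sum_it_{n,i}a_{n,i}$ satisfies $|\tau(c_n)|\ge\epsilon>0$. By the
Cauchy--Schwarz inequality, $c_n^*c_n\le b_n$ and $\|\Phi(c_n)\|_2\to0$. A
weak$^*$ cluster point $c$ of $(c_n)$ has $\Phi(c)=0$ and $\tau(c)\neq0$,
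contrary to injectivity.

Finally suppose that $J$ is tight. Choose a finite rank projection $P$ with
$P\Omega=\Omega$ and $\langle a\Omega,(Z')^m(1-P)a\Omega\rangle\le\kappa/2$ for
all $m$. The projection $(1-P)\otimes1$ annihilates
$(1\otimes\Phi_n(a))\Omega$, so
\[
\sum_i\|(1-P)a_{n,i}\Omega\|^2
=\frac1{\kappa K_n}\sum_{k=1}^{K_n}\|((1-P)\otimes1)v_{k+n}a\Omega\|^2\le\frac12 .
\]
By (3) we have $\sum_i\|Pa_{n,i}\Omega\|^2\to0$. But the two sums add up to
$\varphi(b_n)$, which tends to $1$.
\end{proof}

It is known that an observability operator which is bounded below is already
isometric, see \cite[Theorem 5.2]{Go09} and \cite[Theorem 5.4]{DH11}. The next
two propositions are statements of the same kind which assume no uniform bound.
The first says that $\Phi$ is multiplicative as soon as it is multiplicative on
one vector. Its last step is a minorization argument in the manner of Doeblin.

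In both proofs $\Phi(a)=V^*\pi(a)V$ is the minimal Stinespring representation
on $\HH_{\psi_\infty}$. Here $V$ is an isometry and $\pi$ is a normal
representation on a separable space.

\begin{Proposition}\label{prop:onevector}
Suppose that $\Phi$ is injective and that some nonzero
$\eta\in\HH_{\psi_\infty}$ satisfies $D(a)\eta=0$ for all $a$ in a
weak$^*$-total subset of $\A$. Then $J$ is asymptotically complete.
\end{Proposition}

\begin{proof}
Since $D(a)=V^*\pi(a)^*(1-VV^*)\pi(a)V$, the equation $D(a)\zeta=0$ means
$\pi(a)V\zeta\in\operatorname{ran}V$. For fixed $\zeta$ this defines a
weak$^*$-closed subspace of $\A$. Hence $\eta$ lies in
$F=\bigcap_{a\in\A}\ker D(a)$, and the projection $f\in\CC_\infty$ onto $F$ is
nonzero. For $\zeta\in F$ and $a,b\in\A$ we have
$\pi(a)V\Phi(b)\zeta=\pi(ab)V\zeta\in\operatorname{ran}V$. So $F$ is invariant
under the self-adjoint set $\Phi(\A)$, and $f$ commutes with $\Phi(\A)$. As
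$D(a)f=0$, it follows that
\[
\|\Phi(a)\|_2^2\ge\psi_\infty(\Phi(a)^*f\Phi(a))=\nu(a^*a),
\qquad\text{where }\nu=\psi_\infty(f\Phi(\cdot)f).
\]
If $J$ were not asymptotically complete, Proposition \ref{prop:defect} would
give $\nu(b_n)\to0$ by (2), and $\nu(b_n)\to\psi_\infty(f)>0$ by (1).
\end{proof}

\begin{Proposition}\label{prop:baire}
Let $\A=\B(\HH)$, and let $G$ be the set of unit vectors $\xi\in\HH$ for which
$1$ is an eigenvalue of $\Phi(p_\xi)$. If $G$ is not meagre in the unit sphere
with its norm topology, then $J$ is asymptotically complete.
\end{Proposition}

\begin{proof}
We may take $\pi(a)=a\otimes1$ on $\HH\otimes\LL$ with $\LL$ separable. Put
$w=V\Omega$, so that $\langle w,(a\otimes1)w\rangle=\varphi(a)$. For $\xi\in G$
let $f_\xi\in\CC_\infty$ be the eigenprojection of $\Phi(p_\xi)$ for the
eigenvalue $1$. Then $((1-p_\xi)\otimes1)Vf_\xi=0$, so there is $l_\xi\in\LL$
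with
\[
\xi\otimes l_\xi=\psi_\infty(f_\xi)^{-1}Vf_\xi\Omega\in\operatorname{ran}V,
\qquad\langle\xi\otimes l_\xi,w\rangle=1 .
\]
Cover $\LL$ by countably many balls of radius $\frac13$. Since $G$ is not
meagre, there is $l\in\LL$ such that the closure of
$G_l=\{\xi\in G:\|l_\xi-l\|\le\frac13\}$ contains a nonempty open subset $U$ of
the sphere.

If $\Phi(a)=0$, then $\xi\otimes l_\xi\in\operatorname{ran}V$ gives
$\langle\xi,a\xi\rangle=0$ for $\xi\in G$. So this quadratic form vanishes on
the open cone over $U$, and $a=0$. Thus $\Phi$ is injective.

Define $g\in\HH$ by $\langle\zeta,g\rangle=\langle\zeta\otimes l,w\rangle$.
Taking $\zeta\in G_l$ shows that $\|g\|\ge\frac23$. Write
$\varphi=\sum_j\nu_j\omega_{\varepsilon_j}$ with an orthonormal basis
$(\varepsilon_j)$ of $\HH$, and define a seminorm on $\HH$ by
\[
s_a(\zeta)=\Big(\sum_j\nu_j|\langle\zeta,a\varepsilon_j\rangle|^2\Big)^{1/2}
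\le\|a\|_2\|\zeta\| .
\]
For a unit vector $\xi$ we have $s_a(\xi)=\|(p_\xi a\otimes1)w\|$. For
$\xi\in G_l$,
\[
\langle\xi,ag\rangle=\langle V^*(\xi\otimes l_\xi),\Phi(a)\Omega\rangle
+\langle\xi\otimes(l-l_\xi),(p_\xi a\otimes1)w\rangle .
\]
With $M=\|l\|+\frac13$ this gives
\begin{equation}\label{eq:cone}
|\langle\xi,ag\rangle|\le M\|\xi\|\,\|\Phi(a)\|_2+\tfrac13s_a(\xi).
\end{equation}
By continuity and homogeneity, \eqref{eq:cone} holds on the cone over $U$. This
cone contains a closed ball of some radius $r\in(0,1)$ around a unit vector
$\xi_0$. Apply \eqref{eq:cone} to $\xi_0+r\zeta$ and to $\xi_0$, and take the
supremum over $\|\zeta\|\le1$. We obtain, for all $a\in\B(\HH)$,
\begin{equation}\label{eq:key}
\|ag\|\le\tfrac13\|a\|_2+\tfrac{3M}r\|\Phi(a)\|_2+\tfrac2{3r}s_a(\xi_0).
\end{equation}

Suppose that $J$ is not asymptotically complete. Insert the $a_{n,i}$ of
Proposition \ref{prop:defect} into \eqref{eq:key} and take $\ell^2$-norms in
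$i$. By (1), the left side tends to $\|g\|$ and the first term on the right to
$\frac13$. The second term tends to $0$ by (2). For the third,
\[
\sum_is_{a_{n,i}}(\xi_0)^2
=\sum_j\nu_j\sum_i|\langle\xi_0,a_{n,i}\varepsilon_j\rangle|^2\longrightarrow0
\]
by (3) and dominated convergence, the inner sums being at most $\|b_n\|$. So
$\|g\|\le\frac13$, a contradiction.
\end{proof}

\section{Asymptotic Completeness and Non-singular Preparability}\label{sec:main}

One more definition is needed for the main theorem. Let
$a_0=1,a_1,a_2,\dots$ be a weak$^*$-total sequence in $\A$ with
$\sum_i\|a_i\|_2^2<\infty$. After normalization, the vector
\[
\zeta=\sum_i\delta_i\otimes a_i\Omega\in\ell^2\otimes\HH_\varphi
\]
defines a normal state on $\B(\ell^2)\otimes\A$. We call it a \emph{test
state}. Test states always exist, and they do not depend on $J$.

\begin{Theorem}\label{th:main}
Let $\A$ and $\CC$ be von Neumann algebras with separable preduals and faithful
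normal states $\varphi$ and $\psi$. Let $J:\A\to\A\otimes\CC$ be a transition
with $(\varphi\otimes\psi)J=\varphi$. The following are equivalent.
\begin{itemize}
\item[(a)] $J$ is asymptotically complete.
\item[(b)] Every normal state on $\B(\ell^2)\otimes\A$ is universally prepared
by a non-singular sequence.
\item[(c)] Some test state is prepared from $\varphi$ by a non-singular
sequence.
\item[(d)] $J$ is tight and $\Phi$ is injective.
\end{itemize}
If $\A=\B(\HH)$, these are also equivalent to each of the following.
\begin{itemize}
\item[(e1)] Every normal state on $\A$ is universally prepared by a
non-singular sequence.
\item[(e2)] The unit vectors $\xi$ for which $\omega_\xi$ is prepared from
$\varphi$ by a non-singular sequence form a non-meagre subset of the unit
sphere.
\end{itemize}
In {\rm(b)} and {\rm(e1)} one can take $n_k=k$.
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b). We transport the target state along $\Phi$, which is the
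idea of \cite{WBKM00}. By Lemma \ref{lem:moller}, $\id\otimes\Phi$ is an
isomorphism of $\B(\ell^2)\otimes\A$ onto a von Neumann subalgebra of
$\B(\ell^2)\otimes\CC_\infty$. Normal states extend from such a subalgebra. So
a given normal state $\rho$ equals $\theta\circ(\id\otimes\Phi)$ for a normal
state $\theta$. Let $\theta_n$ be the restriction of $\theta$ to
$\B(\ell^2)\otimes\CC_n$. Then
\[
\|\theta_n|_{\CC_n}-\psi_n\|\le\|\theta|_{\CC_\infty}-\psi_\infty\|<2,
\]
because normal states at distance $2$ have orthogonal supports and
$\psi_\infty$ is faithful. So $(\theta_n)$ is non-singular.

For $\sigma\in\St_K$ the Schwarz inequality gives
\[
\|\Phi^\sigma_n(a)-\Phi_n(a)\|_2^2=\|(\sigma\otimes\id)(y_n(a))\|_2^2
\le K\|y_n(a)\|_2^2\longrightarrow0 .
\]
By norm density, $\Phi_n^\sigma(a)\to\Phi(a)$ strongly for every normal state
$\sigma$. Hence the states $\rho_n=\theta_n\circ(\id\otimes\Phi^\sigma_n)$
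converge to $\rho$ on each $e_{ij}\otimes a$. They all agree with $\rho$ on
$\B(\ell^2)\otimes1$. With $P_m=\sum_{i\le m}e_{ii}\otimes1$ we therefore have
\[
|\rho_n(x-P_mxP_m)|\le2\|x\|\rho(1-P_m)^{1/2}
\]
for all $n$, and the same bound holds for $\rho$. Thus $\rho_n\to\rho$ weakly.

(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a). Let $\rho$ be the test state. If $\Phi(a)=0$, then all
$\Phi_n(a)$ vanish, so $\rho(e_{i0}\otimes a)=0$ for all $i$. This says that
$\varphi(a_i^*a)=0$ for all $i$, whence $a=0$. So $\Phi$ is injective.

Put $\Psi=\id\otimes\Phi$. Take $\theta$ from Lemma \ref{lem:normalpart}, and
let $\theta^0=\theta(e_{00}\otimes\,\cdot\,)$. For $i\ge1$ the operator
$d_i=e_{0i}\otimes1-e_{00}\otimes a_i$ annihilates $\zeta$, so
$\theta(\Psi(d_i^*d_i))\le\rho(d_i^*d_i)=0$. Multiplying out gives
\[
\Psi(d_i^*d_i)=\Psi(d_i)^*\Psi(d_i)+e_{00}\otimes D(a_i).
\]
Both summands are positive, so $\theta$ vanishes on both. Vanishing on the
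first means that $e_{0i}\otimes1$ and $e_{00}\otimes\Phi(a_i)$ define the same
vector in the GNS space of $\theta$. Hence
\[
\theta(e_{ii}\otimes1)=\theta^0(\Phi(a_i)^*\Phi(a_i)).
\]
Since $\theta$ is normal and nonzero, this forces $\theta^0\ne0$. Vanishing on
the second summand means $\theta^0(D(a_i))=0$. So every $D(a_i)$ annihilates the
support of $\theta^0$, and Proposition \ref{prop:onevector} applies.

(a) $\Rightarrow$ (d). Injectivity is part of Lemma \ref{lem:moller}. Tightness
is \cite[Corollary 5.13]{GHK}, and can be seen as follows. We have
$\langle a\Omega,(Z')^n(p_\Omega)a\Omega\rangle=\|\Phi_n(a)\|_2^2\to\|a\|_2^2$.
So $\eta((Z')^n(p_\Omega))\to1$ for every normal state $\eta$, and any finite
set of indices $n$ is handled by enlarging $p_\Omega$.

(d) $\Rightarrow$ (a) is the last assertion of Proposition \ref{prop:defect}.

(b) $\Rightarrow$ (e1) holds for every $\A$: prepare
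$\omega_{\delta_0}\otimes\rho$ and restrict the preparing states to the
algebras $\CC_n$.

(e1) $\Rightarrow$ (e2) is Baire's theorem.

(e2) $\Rightarrow$ (a). For $\xi$ as in (e2), Lemma \ref{lem:normalpart} gives a
normal positive functional $\theta\ne0$ with $\theta\Phi\le\omega_\xi$. Then
$\theta(1-\Phi(p_\xi))=0$, so $1$ is an eigenvalue of $\Phi(p_\xi)$. Now apply
Proposition \ref{prop:baire}.
\end{proof}

For tight transitions we obtain \cite[Theorem 6.1]{GHK} with $\B(\HH)$ replaced
by an arbitrary algebra. We keep the labels used there. The irreducibility
required in (d1) of that theorem is not needed.

\begin{Corollary}\label{cor:tight}
If $J$ in Theorem \ref{th:main} is tight, the following are equivalent.
\begin{itemize}
\item[(a)] $J$ is asymptotically complete.
\item[(b1)] Every normal state on $\A$ is universally preparable.
\item[(b2)] The universally preparable normal states separate the points of
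$\A$.
\item[(c)] $J$ is topologically transitive.
\item[(d1)] The map $a\mapsto(\Phi_n(a))_{n\in\N}$ is injective.
\item[(d2)] $\lim_n\|\Phi_n(a)\|_2=\|a\|_2$ for all $a\in\A$.
\end{itemize}
In this case all universally preparing sequences can be chosen non-singular.
\end{Corollary}

\begin{proof}
Lemma \ref{lem:moller} gives (a) $\Leftrightarrow$ (d2) and shows that (d1) is
injectivity of $\Phi$. Theorem \ref{th:main} gives
(d1) $\Rightarrow$ (a) $\Rightarrow$ (b1), with non-singular sequences. Clearly
(b1) implies (b2) and (c). Each of these implies (d1), because a state prepared
from $\varphi$ vanishes on $\ker\Phi$.
\end{proof}

\begin{Remark}
For $\B(\HH)$, Theorem \ref{th:main} and Remark \ref{rem:entropy} give a
dichotomy. If $J$ is asymptotically complete, every normal state is universally
prepared by the restrictions of one normal state on $\CC_\infty$. If it is not,
then for all $\xi$ outside a meagre set, every sequence preparing $\omega_\xi$
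from $\varphi$ has relative entropy tending to infinity.
\end{Remark}

\section{A Birth and Death Chain and a Coalescing System}\label{sec:examples}

The first example is an oscillator coupled to three-level atoms. Let
$\HH=\ell^2$ and label the basis of $\mathbb C^3$ by $c\in\{-1,0,1\}$. Define a
permutation $u$ of $\N_0\times\{-1,0,1\}$ by $u(x,c)=(x+c,c)$ if $x+c\ge1$, and
\[
u(0,-1)=(0,1),\qquad u(0,0)=(0,-1),\qquad u(1,-1)=(0,0).
\]
We regard $u$ as a unitary on $\HH\otimes\mathbb C^3$ and put
$J(a)=u^*(a\otimes1)u$.

Let $\psi$ be the diagonal state on $M_3$ with weights
$\lambda_{-1},\lambda_0,\lambda_1>0$, where $\lambda_1<\lambda_{-1}$. Let
$\varphi$ be the diagonal state with weights $\nu_x$ proportional to
$(\lambda_1/\lambda_{-1})^x$. The unitary $u$ preserves diagonality of density
matrices and moves $x$ to $\max(x+c,0)$. So $(\varphi\otimes\psi)J=\varphi$ by
detailed balance.

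\begin{Theorem}\label{th:oscillator}
For this transition every normal state on $\B(\HH)$ is universally preparable.
It is asymptotically complete with respect to $\varphi$ and $\psi$ if and only
if $\lambda_0\le\frac12$.
\end{Theorem}

\begin{proof}
Put $J^r(a)=u(a\otimes1)u^*$. By \cite[Theorem 3.6]{GHK}, if one vector state is
universally preparable for both $J$ and $J^r$, then all normal states are
universally preparable for $J$. Both $u(x,-1)$ and $u^{-1}(x,1)$ have first
component $\max(x-1,0)$. So after $n$ inputs $-1$ for $J$, or $n$ inputs $1$
for $J^r$, an initial state $\sigma$ has turned into a state with the value
$\sum_{x\le n}\sigma(e_{xx})$ at $e_{00}$. This tends to $1$, so
$\omega_{\delta_0}$ is universally preparable in both cases. The first
assertion follows.

In particular $\Phi$ is injective. By Theorem \ref{th:main} it remains to decide
when $J$ is tight. We do this with a two-point motion, as in \cite{GKL06,KS14}.
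Realize $\HH_\varphi$ as $\HH\otimes\HH$ with
$\Omega=\sum_x\sqrt{\nu_x}\,\delta_x\otimes\delta_x$, and $\HH_\psi$ similarly.
Applying $v_1$ to $e_{x'x}\Omega=\sqrt{\nu_x}\,\delta_{x'}\otimes\delta_x$ gives
\[
v_1(\delta_{x'}\otimes\delta_x)=\sum_{y}\sqrt{w(y|x)}\;
(\delta_{z'}\otimes\delta_z)\otimes(\delta_{c'}\otimes\delta_c),
\]
where $(z,c)=u^{-1}(x,y)$, $(z',c')=u^{-1}(x',y)$ and
$w(y|x)=\nu_z\lambda_c/\nu_x$. Different triples $(x',x,y)$ give different
basis vectors on the right. So $Z'$ preserves the diagonal algebra
$\ell^\infty(\N_0^2)$. There it acts as the transition operator of the Markov
chain $(X_n',X_n)$ which chooses $y$ with probability $w(y|x)$ and moves from
$(x',x)$ to $(z',z)$. The values are
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{x\ge1}&\multicolumn{2}{c}{x=0}\\
y& z&w(y|x)&z&w(y|x)\\\hline
1& x-1&\lambda_{-1}&0&\lambda_{-1}\\
0& x&\lambda_0&1&\lambda_1\\
-1& x+1&\lambda_1&0&\lambda_0
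\end{array}
\]
For every finite rank projection $P$ and $\epsilon>0$ there is a diagonal
finite rank projection $P'$ with $P\le P'+\epsilon$. So the vector state of
$\delta_{x'}\otimes\delta_x$ is tight for $Z'$ exactly if the laws of the chain
started at $(x',x)$ are tight. By \cite[Proposition 4.6]{GHK}, the tight normal
states are those supported by a certain projection. Hence $J$ is tight if and
only if these laws are tight for every starting point.

By the table, $(X_n)$ is a positive recurrent birth and death chain, and for
each $y$ the map $x\mapsto z$ is non-decreasing. If $x'\le x$, then
$X_n'\le X_n$ for all $n$ and the laws are tight.

Let $x'>x$ and $\Delta_n=X_n'-X_n$. Once $\Delta_n$ is zero it stays zero.
While it is positive it changes only when $X_n=0$. It then increases by one
with probability $\lambda_0$ and decreases by one otherwise. Since $X_n=0$
infinitely often, $(\Delta_n)$ is a time change of a simple random walk
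absorbed at $0$. For $\lambda_0\le\frac12$ it is absorbed almost surely, and
the laws are tight. For $\lambda_0>\frac12$ it tends to infinity with positive
probability, and they are not.
\end{proof}

Thus tightness is not automatic for $\B(\HH)$, and asymptotic completeness can
depend on the faithful stationary states. This does not conflict with
\cite[Corollary 6.9]{GHK}, which requires $\varphi\otimes\psi$ to be invariant
under the coupling. Preparability makes no reference to $\varphi$ and $\psi$.
So the case $\lambda_0\le\frac12$ shows that all normal states on
$\B(\ell^2)\otimes\B(\HH)$ are universally preparable. The case
$\lambda_0>\frac12$ then shows that non-singularity cannot be dropped from any
of (b), (c), (e1), (e2) in Theorem \ref{th:main}.

The second example shows that for general $\A$ the reference system is needed.
It is modelled on the duality between voter models and coalescing walks
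\cite{Li85}. Given all past inputs, the system is confined to at most two
points, as in the finite statistical equilibria of \cite{LJ87}.

\begin{Theorem}\label{th:voter}
There is a transition with commutative $\A$ and $\CC$ which satisfies {\rm(e1)}
of Theorem \ref{th:main} and is not asymptotically complete.
\end{Theorem}

\begin{proof}
Let $\Gamma=(\mathbb Z/2\mathbb Z)^{\N}$ with Haar measure $\mu$, and set
$x_0=0$ for $x\in\Gamma$. For $m\in\N_0$ define $h_m:\N_0\to\N_0$ by
$h_m(0)=0$ and, for $j\ge1$,
\[
h_0(j)=j-1,\qquad h_m(j)=\max(j,m)\quad(m\ge1).
\]
Let $\lambda$ be the law on $\N_0$ with $\lambda([k,\infty))=(k+1)^{-1/2}$. Take
$\A=L^\infty(\Gamma,\mu)$ and $\CC=L^\infty(\N_0\times\Gamma,\lambda\otimes\mu)$
with the states given by these measures, and put
\[
J(a)(x,m,b)=a(b+x\circ h_m).
\]
Since $b$ is Haar distributed, $J$ is a transition with
$(\varphi\otimes\psi)J=\varphi$.

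Number the inputs $(m_i,b_i)$ starting from the most recent one, and put
$H_n=h_{m_n}\circ\dots\circ h_{m_1}$. Then $J_n(a)=a(B_n+x\circ H_n)$, where
$B_n$ is a function of the inputs which is Haar distributed and independent of
$(m_i)$. Let $W=\{j:H_n(j)\ne0\text{ for all }n\}$, and let $z\in\Gamma$ be the
indicator function of $W$.

If $H_{n-1}(j)\ne0$, then $H_n(j)\ge\max(j,m_1,\dots,m_n)-n$. The numbers
\[
\beta_n=\mathbb P\big(\max\nolimits_{i\le n}m_i\le2n\big)
=\big(1-(2n+2)^{-1/2}\big)^n
\]
are summable. Hence $\mathbb P(j\notin W)\le\sum_{n\ge j}\beta_n<1$ for large
$j$, and almost surely $H_n(j)\to\infty$ for all $j\in W$. Any two $j,j'\in W$
have $H_n(j)=H_n(j')$ from the first $n$ with
$m_n\ge\max(j,j',m_1,\dots,m_{n-1})$ onwards. So almost surely the distance from
$x\circ H_n$ to $\{0,z\}$ tends to zero, uniformly in $x$. Finally
\begin{equation}\label{eq:small}
\mathbb P(z_1=\dots=z_k=0)\ge\lambda(\{0\})^k>0\qquad(k\in\N).
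\end{equation}

For a character $\chi$ of $\Gamma$ we have
$\Phi_n^\sigma(\chi)=\chi(B_n)\sigma(\chi_n)$, where
$\chi_n(x)=\chi(x\circ H_n)$. For $\chi(x)=(-1)^{x_j}$ this gives
$\|\Phi(\chi)\|_2^2=\mathbb P(j\notin W)$, so $J$ is not asymptotically
complete. For arbitrary $\chi$, almost surely $\chi_n$ is eventually trivial or
eventually of the form $(-1)^{x_i}$ with $i\to\infty$. By the Riemann--Lebesgue
lemma, $\Phi_n^\sigma(\chi)-\Phi_n(\chi)\to0$ almost surely. Since
$\|\Phi_n^\sigma(a)\|_2\le\sqrt K\|a\|_2$ for $\sigma\in\St_K$, approximation in
$a$ and then in $\sigma$ yields
\begin{equation}\label{eq:forget}
\Phi_n^\sigma(a)\to\Phi(a)\quad\text{strongly, for all $a\in\A$ and all normal
states $\sigma$.}
\end{equation}

Now let $E\subset\Gamma$ with $\mu(E)>0$. Integrating over $B_n$ first, we find
\[
\psi_n\big(\Phi_n(1_E)^k\big)=\mathbb E\int_{\Gamma^k}
\mu\Big(\bigcap_{l=1}^k(E+x^{(l)}\circ H_n)\Big)\,dx^{(1)}\cdots dx^{(k)} .
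\]
Translation is continuous on $L^1(\Gamma)$. Letting $n\to\infty$ we therefore
get
\[
\psi_\infty\big(\Phi(1_E)^k\big)\ge\mathbb E\,\mu(E\cap(E+z))\qquad(k\in\N),
\]
and the right side is positive by \eqref{eq:small}. So the indicator function
$f_E$ of $\{\Phi(1_E)=1\}$ is nonzero. In particular Theorem
\ref{th:transitive} applies.

Given a normal state $\rho$, choose $E$ with $\mu(E)>0$ and $t\in(0,1)$ such
that $\rho\ge t\varphi(1_E\,\cdot\,)$. Put
$\vartheta=t\psi_\infty(f_E\,\cdot\,)$ and $s=\vartheta(1)\in(0,1)$. Since
$f_E\Phi(a)=f_E\Phi(1_Ea)$, we have $\vartheta\Phi\le\rho$. So
$\rho=\vartheta\Phi+(1-s)\rho'$ for a normal state $\rho'$. Let $(\theta_k')$
prepare $\rho'$ universally, with $n_k\to\infty$. By \eqref{eq:forget}, the
states
\[
\theta_k=\vartheta|_{\CC_{n_k}}+(1-s)\theta_k'
\]
prepare $\rho$ universally. Both $\theta_k$ and $\psi_{n_k}$ dominate
$\vartheta|_{\CC_{n_k}}$, so $\|\theta_k-\psi_{n_k}\|\le2-2s$.
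\end{proof}

We do not know whether (e1) implies asymptotic completeness when $\A$ is a
factor of type II or III.

\end{document}
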